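\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\def\G{{\cal G}}
\def\A{{\cal A}}
\def\K{{\cal K}}
\def\J{{\cal J}}
\begin{document}
\title{Selection of a Prescribed Wavelength by Weak Noise in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wavelength selection by additive noise is studied in a class of lattice models with non potential dynamics, which includes a phase field model of directional solidification. First we evaluate the stationary action of Costa Filho, Kosterlitz and Granato in a solvable case, and find that the selected state has the largest action rather than the smallest. Secondly, we prove a selection theorem for the infinite system. For amplitude equations, every wavenumber in the Eckhaus band is selected, to any given accuracy, by an arbitrarily weak homogeneous Gaussian noise with a positive spectrum and a long but finite correlation length. The stationary state is unique and is approached exponentially, at a rate independent of system size. For the phase field model, in two or three dimensions, the same holds for any linearly stable cellular pattern whose translates attract a dense set of initial states in a box one cell wide. The theorem does not cover spatially white noise.
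\end{abstract}
\maketitle

\section{Introduction}

A driven interface usually has a whole band of linearly stable periodic states, and the deterministic equations do not say which of them will be seen \cite{ch}. When a free energy exists, weak thermal noise picks its minimum \cite{vinals}. Directional solidification has no such potential. Simulations by Kerszberg \cite{kerszberg} and a weak noise expansion by Kurtze \cite{kurtze} nevertheless indicated that noise selects one wavelength. Costa Filho, Kosterlitz and Granato (CKG) \cite{ckg} found the same in small samples of a phase field model. They conjectured that the selected state minimizes a time independent action, and asked whether selection survives in the thermodynamic limit.

Later work has concentrated on the stabilized Kuramoto-Sivashinsky equation, using phase diffusion constants \cite{obeid}, minimum action paths \cite{qiao}, simulations of up to $4000$ sites \cite{saxena} and an approximate global potential \cite{chen}. These studies support selection, but they rest on numerical or formal calculations in finite systems. We know of no published proof that an infinite non potential system with a band of stable patterns forgets its initial wavelength under weak noise with finite range correlations.

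In this paper we show that the minimum action rule is false as a general principle, and we prove selection in the thermodynamic limit for an open set of noise covariances. The proof reduces the infinite system to a single cell and uses no expansion about onset or about a potential model. Kurtze remarked that colored noise would bias the preferred wavenumber \cite{kurtze}. We find that the bias can cover the entire Eckhaus band, however weak the noise is.

The mechanism is synchronization by noise, and several ingredients are borrowed. Combining a negative Lyapunov exponent with a rare contracting event follows Flandoli, Gess and Scheutzow \cite{fgs}. The stabilization of a neutral phase by noise is known for oscillators \cite{teramae}, for potential systems on a finite interval \cite{gt} and for pulses \cite{kuehn}. Finite size criteria for ergodicity are known for discrete spins \cite{maes,berard}. Fractional moments come from localization theory \cite{am}, and weighted distances from Ref.~\cite{hms}. The new steps are a finite size estimate which passes from spatially periodic noise to noise of finite range, and a stability estimate which holds for all sideband perturbations throughout the Eckhaus band.

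\section{Phase-field model}

In the frame of the temperature gradient, the equations simulated by CKG \cite{ckg,grossmann} are
\begin{eqnarray}
\label{eq:pf}
\dot\psi&=&\Gamma_\psi\left\{K_\psi\nabla^2\psi+\psi-\psi^3-\left[\Delta T(z)+\gamma(c+h/2)\right]h'\right\}+v\partial_z\psi+\eta_\psi,\nonumber\\
\dot c&=&\gamma\Gamma_c\nabla^2(2c+h)+v\partial_z c+\eta_c,
\end{eqnarray}
with $h(\psi)=\frac{15}{8}(\psi-\frac23\psi^3+\frac15\psi^5)$. We work on a lattice with finitely many rows in $z$, with centered differences and with the fields held fixed at the two ends. The quintic $h$ makes the free energy density unbounded below along $c=-h/2$, so we cut off the nonlinearities. We set $h=\pm1$ for $\pm\psi\ge1$, continue $\psi-\psi^3$ linearly beyond $|\psi|=R_c$, and let the factor $c$ which multiplies $h'$ saturate smoothly beyond $|c|=R_c$. Here $R_c>1$ is as large as one likes.

Collect the fields in column $j$ into a vector $X_j\in\mathbb R^d$. We let $j\in\mathbb Z^D$, where $D=1$ for the strip of CKG and $D=2$ for a bulk sample, and $|j|$ denotes the maximum norm. For fields and matrices we write $\|X\|=\sup_j|X_j|$ and $\|U\|=\sup_i\sum_j|U_{ij}|$. Equation (\ref{eq:pf}) then takes the form
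\begin{equation}
\label{eq:dyn}
\dot X=\G(X)+\eta,\qquad \G(X)=\A X+N(X),
\end{equation}
with two properties which we assume from now on.

(A1) The linear operator $\A$ and the map $N$ are translation invariant and of finite range. $N$ is bounded and has a bounded Lipschitz derivative. Also $\|e^{t\A}\|\le C_0e^{-2at}$ for some $a>0$ and $C_0\ge1$.

(A2) For every $R$ there is a state $x_R$, independent of $j$, such that $N$ is constant on the ball $\|X-x_R\|\le R$.

For Eq.~(\ref{eq:pf}), $\A$ contains the diffusion and advection of $\psi$ and $c$ and the damping $-\Gamma_\psi(3R_c^2-1)\psi$. For each field, $e^{t\A}$ is a heat kernel in $j$ times the exponential of a finite matrix with negative definite symmetric part. This gives (A1). Property (A2) holds because $N$ is constant when $\psi>R_c$ everywhere, so that the whole sample is in one phase.

\subsection*{Noise}

The noise is Gaussian, homogeneous and of zero mean, with
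\begin{equation}
\langle\eta_i(t)\eta_j(t')^T\rangle=2\epsilon\,Q(i-j)\,\delta(t-t').
\end{equation}
Convergence of covariances will mean convergence at each $j$. A neighborhood of a covariance therefore restricts only finitely many values $Q(j)$. A periodic system of size $L$ is the special case in which the initial state and the noise have period $L$.

The noise $\xi$ of CKG is white for $\psi$ and has covariance proportional to $-\nabla^2$ for $c$. We call its covariance $Q_w$. For $D=1$ and an integer cell width $p$, consider the family
\begin{equation}
\label{eq:noise}
\eta_j=M^{-1/2}\Bigl[\xi'_j+\sum_{m=1}^{M-1}\xi_{j+mp}\Bigr],
\end{equation}
where $\xi'$ is an independent copy of $\xi$. The case $M=1$ is the noise of CKG. Each member has correlations of finite range and respects the conservation law for $c$. Its spectrum is that of $\xi$ multiplied by the strictly positive factor $M^{-1}[1+\sin^2((M-1)pk/2)/\sin^2(pk/2)]$. As $M\to\infty$ the covariance tends to $Q_0(j)=\sum_mQ_w(j+mp)$, which is the noise of a single cell repeated periodically.

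In any dimension, we fix a lattice of periods and let $E$ be the finite dimensional space of states with those periods. We let $Q_0$ be any covariance with the same periods which is nondegenerate on $E$. Finite range approximations to it are obtained by summing over periods as in Eq.~(\ref{eq:noise}).

\subsection*{Amplitude equations}

A lattice generically pins the position of a cellular pattern. To include patterns with an exactly neutral phase, we also consider Eq.~(\ref{eq:dyn}) for a complex field $A_j$, $j\in\mathbb Z$. We call it an {\it amplitude equation} if $\A$ and $N$ commute with $A\to e^{i\phi}A$ and with the reflection $A_j\to\bar A_{-j}$, and if $N_j$ is smooth and vanishes for large $|A_j|$. No potential is assumed.

Given $q$, put $X_j=e^{-iqj}A_j$. The equation for $X$ obeys (A1) and (A2). We take $p=1$ and let $\xi$ be isotropic complex white noise, so that $Q_0(j)$ is the unit matrix. In terms of $A$, the noise (\ref{eq:noise}) is homogeneous with a spectrum peaked at $q$.

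By symmetry, a uniform state $X_j=B$ obeys $\dot B=\sigma(|B|)B$ with $\sigma$ real. Linearize about $B=r>0$, and let $y_1(\kappa)$ and $y_2(\kappa)$ be the Fourier transforms of the real and imaginary parts of the perturbation. Then $\dot y=\J(r,\kappa)y$, where $\J$ is a $2\times2$ trigonometric polynomial in $\kappa$. Reflection symmetry makes its diagonal entries even in $\kappa$ and the others odd, and
\begin{equation}
\label{eq:J0}
\J(r,0)={\rm diag}(\sigma+r\sigma',\sigma).
\end{equation}
We say that $q$ is in the {\it Eckhaus band} if two conditions hold. First, $\sigma$ has a single positive zero $r_q$, with $\sigma'(r_q)<0$. Secondly, the eigenvalues of $\J(r_q,\kappa)$ have real parts at most $-c_0\kappa^2$ for $|\kappa|\le\pi$, with $c_0>0$.

An example is
\begin{equation}
\label{eq:gl}
\dot A_j=A_{j+1}-2A_j+A_{j-1}+\left[1-|A_j|^2+ig(|A_{j+1}|^2-|A_{j-1}|^2)\right]A_j+\eta_j .
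\end{equation}
Here $\A$ is the lattice Laplacian minus one. The remainder is multiplied by a smooth cutoff in $|A_{j-1}|^2+|A_j|^2+|A_{j+1}|^2$, equal to one up to any chosen value above $6$. For $|q|<\pi/3$ one has $r_q^2=2\cos q-1$ and
\[
\J(r_q,\kappa)=\begin{pmatrix}-2r_q^2-e_\kappa&-2i\sin q\sin\kappa\\ 2i(\sin q+2gr_q^2)\sin\kappa&-e_\kappa\end{pmatrix},\qquad e_\kappa=2\cos q\,(1-\cos\kappa).
\]
For $g\neq0$ this is not Hermitian, and the dynamics is non potential. The trace is negative. Since $\sin^2\kappa\le2(1-\cos\kappa)$, the determinant is at least a positive multiple of $1-\cos\kappa$ when
\begin{equation}
\label{eq:band}
r_q^2\cos q>2\sin q\,(\sin q+2gr_q^2).
\end{equation}
This is the usual condition of a positive phase diffusion constant.

\section{Stationary action and state selection}

CKG conjectured that the selected pattern is the one with the least action per unit time,
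\begin{equation}
\label{eq:action}
4{\cal S}/{\cal T}=\epsilon^{-1}\langle\G\cdot Q_w^{-1}\G\rangle ,
\end{equation}
evaluated on the fluctuations about that pattern. Their argument is general and is meant to include equilibrium. It can therefore be tested on Eq.~(\ref{eq:gl}) with $g=0$, no cutoff and white noise, on a ring of $L$ sites. In real coordinates $\G=-\nabla F$, where
\[
F=\sum_j\left[\tfrac12|A_{j+1}-A_j|^2-\tfrac12|A_j|^2+\tfrac14|A_j|^4\right].
\]
The stationary density is proportional to $e^{-F/\epsilon}$, so weak noise selects $q=0$.

Each allowed $q$ in the band (\ref{eq:band}) gives a circle of local minima of $F$, nondegenerate in the transverse directions. Restrict the density to a thin tube around this circle. Integration by parts gives $\langle|\nabla F|^2\rangle=\epsilon\langle\nabla^2F\rangle$, up to a boundary term which is exponentially small in $1/\epsilon$. Since $\nabla^2F=\sum_j(2+4|A_j|^2)$,
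\begin{equation}
\label{eq:wrong}
\lim_{\epsilon\to0}4{\cal S}/{\cal T}=L\,(8\cos q-2).
\end{equation}
The selected state thus has the {\it largest} action, and the least action belongs to the states nearest the edges of the band. Equation (\ref{eq:action}) is not a general selection principle.

We replace it by a statement about the stationary distribution itself. Under the periodic noise $Q_0$ the space $E$ is invariant, and the motion in $E$ is that of a box one cell wide. This is a nondegenerate diffusion whose drift is a stable linear map plus a bounded term. We use the following standard facts \cite{khas}. Its transition densities are positive, every tube around a continuous path has positive probability, and it has a unique stationary version $P(t)$, which is ergodic under every time shift.

Let $\Phi(t)$ be the propagator of $\dot w=\G'(P(t))w$ on the {\it whole} lattice. By the subadditive ergodic theorem \cite{kingman}, almost surely
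\begin{equation}
\label{eq:Lambda}
\lim_{t\to\infty}t^{-1}\ln\|\Phi(t)\|=\inf_{t>0}t^{-1}\langle\ln\|\Phi(t)\|\rangle\equiv\Lambda .
\end{equation}
The exponent $\Lambda$ is finite because $\G'$ is bounded. An initial state is called {\it admissible} if it is independent of the future noise and $\sup_j\langle|X_j|\rangle<\infty$. Every bounded configuration is admissible.

\medskip\noindent{\bf Theorem 1.} {\it Fix $\epsilon$ and $Q_0$, and suppose that $\Lambda<0$. There are an open neighborhood ${\cal U}$ of $Q_0$ and constants $\alpha,\omega>0$ such that the following hold for all $Q\in{\cal U}$.

(i) Two solutions with admissible initial states and the same noise obey
\[
\sup_j\langle|X_j(t)-Y_j(t)|^\alpha\rangle\le Ce^{-\omega t}.
\]
The constant $C$ is independent of $Q$, and depends on the initial states only through $\sup_j\langle|X_j(0)|+|Y_j(0)|\rangle$.

(ii) There is exactly one admissible stationary distribution $\mu_Q$. It is translation invariant, its marginals on finite sets are weakly continuous in $Q$, and $\mu_{Q_0}$ is the law of $P$.

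(iii) If $Q$ has finite range, the spatial average of a bounded Lipschitz local observable converges in probability to its mean under $\mu_Q$. This holds for growing boxes in the stationary infinite system, and for stationary periodic systems as $L\to\infty$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $\K\subset E$ be one of the following.

(a) A finite set of steady states, such as the translates of one cellular pattern. All their Bloch eigenvalues have negative real part, and the states attracted to $\K$ without noise are dense in $E$.

(b) The circle of plane waves of an amplitude equation, with any wavenumber $q$ in the Eckhaus band.

Fix $\delta>0$ and a finite window of sites. For every sufficiently small $\epsilon>0$ we have $\Lambda<0$, and ${\cal U}$ can be chosen so that, under each $\mu_Q$, the field in the window is within $\delta$ of a member of $\K$ with probability greater than $1-\delta$.}
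\medskip

These two theorems are our main result. For large $M$ the noise (\ref{eq:noise}) belongs to ${\cal U}$. So does its version on any sufficiently large ring, whether or not $L$ is commensurate with the pattern. Measure the local wavenumber by any bounded Lipschitz function of the window which equals $q$ on $\K$. Its spatial average then tends to a nonrandom number $q_S=q+O(\delta)$, which does not depend on the initial state. By (i) and (ii), the limits $t\to\infty$ and $L\to\infty$ commute for local observables.

\section{Analytical procedure}

We prove Theorem 1 in three steps. Periodic noise is shown to synchronize the infinite system. This is turned into an estimate on one space-time block, which survives a small change of $Q$. The block estimate is then iterated.

\subsection*{Preliminary bounds}

Choose an integer $b\ge\max(2a,|\Lambda|)$ such that $\sum_j|\G'(X)_{ij}|e^{|i-j|}\le b$ for all $i$ and $X$. Then $\G$ has Lipschitz constant $b$ in each of the norms $\|X\|_i=\sup_je^{-|i-j|}|X_j|$. Picard iteration gives a unique solution of Eq.~(\ref{eq:dyn}), and in these norms it is Lipschitz in the initial state and in $W(t)=\int_0^t\eta\,dt'$.

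The difference of two solutions $X,Y$ with the same noise obeys a linear equation with matrix $J=\int_0^1\G'(uX+(1-u)Y)\,du$. Let $U(t,t')$ be its propagator. Weighted row sums are submultiplicative, so
\begin{equation}
\label{eq:cone}
\sum_j|U_{ij}(t,t')|e^{|i-j|}\le e^{b(t-t')} .
\end{equation}
The same bound holds for $\Phi$ and, by (A2), for $e^{t\A}$. Splitting a row at $|i-j|=2bt$ gives
\begin{equation}
\label{eq:l2}
\|U(t,0)\|\le(4bt+1)^D\sup_{i,j}|U_{ij}(t,0)|+e^{-bt}.
\end{equation}

Put $m_i=\sum_j|U_{ij}(T,0)|$, and let a tilde mark a second pair of solutions with a second noise path. We have $U-\tilde U=\int_0^TU(T,t)(J-\tilde J)\tilde U(t,0)\,dt$, and by (A1)
\[
\sum_l|J_{kl}-\tilde J_{kl}|\le Ce^{|k-i|}\bigl(\|X-\tilde X\|_i+\|Y-\tilde Y\|_i\bigr).
\]
Equation (\ref{eq:cone}) and Gronwall's inequality therefore give
\begin{equation}
\label{eq:lip}
|m_i-\tilde m_i|\le C_1e^{2bT}\Bigl[\|X(0)-\tilde X(0)\|_i+\|Y(0)-\tilde Y(0)\|_i+\sup_{t\le T}\|W-\tilde W\|_i\Bigr].
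\end{equation}
Finally, let $R_1=1+C_0\sup\|N\|/a$. Variation of constants gives
\begin{equation}
\label{eq:absorb}
\|X(t)-Y(t)\|\le C_0e^{-2at}\|X(0)-Y(0)\|+R_1-1 .
\end{equation}

\subsection*{Periodic noise}

Take $Q=Q_0$ and fix $0<\lambda<|\Lambda|$. Let $K$ be the supremum of $e^{\lambda t}\|U(t,0)\|$ over $t\ge0$ and over all pairs of solutions which start within distance $R_1$ of $P(0)$ and share the noise of $P$. These solutions need not be periodic. We claim that
\begin{equation}
\label{eq:K}
K<\infty\quad\hbox{almost surely.}
\end{equation}
A subscript $t$ on $K$, or on $\Xi$ below, means that the origin of time is moved to $t$.

By Eq.~(\ref{eq:Lambda}) there are $\tau,\delta_1>0$ with $\langle\ln(\|\Phi(\tau)\|+\delta_1)\rangle<-\lambda\tau$. Let $\Phi^{(n)}$ be the linearized propagator from $n\tau$ to $(n+1)\tau$. The ergodic theorem shows that
\[
\Xi=\sup_{n\ge0}e^{\lambda n\tau}\prod_{k<n}\bigl(\|\Phi^{(k)}\|+\delta_1\bigr)
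\]
is almost surely finite. Because $\G'$ is Lipschitz, there is $\rho>0$ such that $\|U((n+1)\tau,n\tau)-\Phi^{(n)}\|\le\delta_1$ whenever both solutions are within $\rho$ of $P$ at time $n\tau$.

Suppose $X$ and $Y$ start within $\rho/\Xi$ of $P(0)$. Induction on $n$, applied to the pairs $(X,P)$ and $(Y,P)$, shows that they are within $\rho$ of $P$ at every time $n\tau$. For the pair $(X,Y)$ it follows that
\begin{equation}
\label{eq:local}
\|U(t,0)\|\le\Xi\,e^{(b+\lambda)\tau}e^{-\lambda t}.
\end{equation}

Now choose a number $x$ with ${\rm Prob}(\Xi\le x)>0$, and a time $t_1$ with $C_0e^{-2at_1}R_1e^b\le\rho/x$. Put $R=(C_0+1)R_1+1$. Consider the event that $\|P(t)-x_R\|\le1$ for $0\le t\le t_1$, and that $\Xi_{t_1+1}\le x$. The first condition is a tube, so it has positive probability. The second has positive conditional probability, by the Markov property and the positivity of the transition density from $t_1$ to $t_1+1$.

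On this event, Eq.~(\ref{eq:absorb}) keeps every solution entering the definition of $K$ inside the ball of (A2) until time $t_1$. Its difference from $P$ then evolves by $e^{t\A}$, and is at most $\rho/x$ at time $t_1+1$. Equation (\ref{eq:local}) applies from that time on. Hence $K<\infty$ with positive probability.

Equation (\ref{eq:absorb}) also returns all these solutions to within $R_1$ of $P$ after a fixed time, so $K\le e^{(b+\lambda)t}K_t$ for all large $t$. By ergodicity, $K_t$ is almost surely finite for some arbitrarily large $t$. This proves Eq.~(\ref{eq:K}).

\subsection*{One block}

For integer $T$ define
\begin{equation}
\ell=4bT,\qquad\theta=\frac{a\lambda}{16b},\qquad s=\frac{2b}{\theta},\qquad\nu=\frac{\lambda}{16bs}.
\end{equation}
These satisfy $\theta\le a\le b/2$, $s\nu\ell=\lambda T/4$, $2\nu\ell\le\theta T$ and $\nu(2a+b)\le a$. For $n\in\mathbb Z^D$ let $I_n=n\ell+\{0,\dots,\ell-1\}^D$. We measure the size of a pair of solutions near this block by
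\[
S_n=\max\Bigl\{1,\ \sup_je^{-\nu|j-n\ell|}\bigl(|X_j|+|Y_j|\bigr)\Bigr\}.
\]
Let $m^*$ be the supremum of $m_i$ over $i\in I_0$ and over all initial pairs with $S_0\le e^{\theta T}$. It depends only on the noise in $[0,T]$. We claim that for every $\pi_0>0$ and every sufficiently large $T$,
\begin{equation}
\label{eq:block}
{\rm Prob}\bigl(m^*\ge e^{-\lambda T/2}\bigr)<\pi_0
\end{equation}
for all $Q$ in a neighborhood of $Q_0$, which may depend on $T$.

First take $Q=Q_0$, and set both initial states to zero for $|j|>2\ell$. For $i\in I_0$, each changes by at most $e^{-\ell+2\nu\ell+\theta T}\le e^{-3bT}$ in the norm $\|\cdot\|_i$. By Eq.~(\ref{eq:lip}), $m_i$ changes by at most $2C_1e^{-bT}$.

The truncated states have sup norm at most $e^{2\theta T}$. With probability tending to one, so does $P(0)$. For large $T$, Eq.~(\ref{eq:absorb}) then brings both solutions within $R_1$ of $P$ at time $t_0=2\theta T/a=\lambda T/8b$. Thus
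\[
m^*\le e^{bt_0}K_{t_0}e^{-\lambda(T-t_0)}+2C_1e^{-bT}\le(K_{t_0}+2C_1)\,e^{-3\lambda T/4}.
\]
Since $K_{t_0}$ has the same law as $K$, Eq.~(\ref{eq:block}) holds at $Q_0$ for large $T$.

Now hold $T$ fixed. The law of $W$ is weakly continuous in $Q$ for the norm $\sup_{t\le T}\|W(t)\|_0$. Indeed, on finitely many sites $W$ is a Brownian motion whose covariance is continuous in $Q$, and the sites $|j|>R$ contribute at most $C\sum_{|j|>R}e^{-|j|}$ to the mean norm. By Eq.~(\ref{eq:lip}), $m^*$ is continuous in this norm. The event in Eq.~(\ref{eq:block}) is therefore closed, and its probability is upper semicontinuous in $Q$. This proves the claim. By translation invariance it holds for every block.

\subsection*{Iteration}

We may assume that $Q(0)$ stays in a fixed bounded set. H\"older's inequality between (A1) and Eq.~(\ref{eq:cone}) gives
\[
\sum_j|(e^{t\A})_{ij}|e^{\nu|i-j|}\le(C_0e^{-2at})^{1-\nu}e^{\nu bt}\le C_0e^{-at}.
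\]
The Gaussian field $Z=\int_0^Te^{(T-t)\A}dW$ has $\langle|Z_j|^2\rangle\le\epsilon C_0^2\,{\rm tr}\,Q(0)/2a$. Variation of constants now gives
\begin{equation}
\label{eq:S}
S_n(T)\le\zeta_n\max\{e^{-aT}S_n(0),1\},\qquad\zeta_n=C+2\sum_je^{-\nu|j-n\ell|}|Z_j|,
\end{equation}
where $\langle\zeta_n\rangle\le C_2$ independently of $T$, $n$ and $Q$. The same formula bounds $\sup_j\langle|X_j(t)|\rangle$ uniformly in time for admissible initial states.

The quantity to be iterated is
\[
u_n=S_n^s\,\max_{j\in I_n}|X_j-Y_j| .
\]
Put $m_{nn'}=\max_{i\in I_n}\sum_{j\in I_{n'}}|U_{ij}(T,0)|$. Since $S_n^s\le e^{\lambda T|n-n'|/4}S_{n'}^s$,
\begin{equation}
\label{eq:rec}
u_n(T)\le\sum_{n'}k_{nn'}u_{n'}(0),\qquad k_{nn'}=m_{nn'}\left[\frac{S_n(T)}{S_n(0)}\right]^se^{\lambda T|n-n'|/4}.
\end{equation}
The ratio in brackets is always at most $\zeta_n$. Fix the initial pair and distinguish three cases.

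(1) If $|n-n'|\ge2$, Eq.~(\ref{eq:cone}) gives $m_{nn'}\le e^{bT-(|n-n'|-1)\ell}\le e^{-bT|n-n'|}$. Hence $k_{nn'}\le\zeta_n^se^{-\lambda T|n-n'|/4}$.

(2) If $|n-n'|\le1$ and $S_n(0)>e^{\theta T}$, the ratio is at most $\zeta_ne^{-\theta T}$ by Eq.~(\ref{eq:S}). Since $m_{nn'}\le e^{bT}$ and $s\theta=2b$, we get $k_{nn'}\le\zeta_n^se^{-\lambda T/4}$.

(3) If $|n-n'|\le1$ and $S_n(0)\le e^{\theta T}$, Eq.~(\ref{eq:block}) gives $k_{nn'}\le\zeta_n^se^{-\lambda T/4}$ outside an event of probability less than $\pi_0$. On that event, $k_{nn'}\le\zeta_n^se^{2bT}$.

The constants are now chosen in the following order. Take $\beta$ so large that
\[
\sum_{n\in\mathbb Z^D}2e^{-\beta\lambda\max(1,|n|)/4}\le\tfrac12 ,
\]
and set $\pi_0=e^{-5b\beta}$. Take $T$ so large that Eq.~(\ref{eq:block}) is available and that $\alpha=\beta/T$ satisfies $2s\alpha\le1$ and $C_2^{2s\alpha}\le2$. Let ${\cal U}$ be the neighborhood given by Eq.~(\ref{eq:block}).

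Jensen's inequality gives $\langle\zeta_n^{2s\alpha}\rangle\le2$. In case (3), the Schwarz inequality gives
\[
\langle k_{nn'}^\alpha\rangle\le\sqrt2\,\bigl(e^{-\beta\lambda/2}+\pi_0e^{4b\beta}\bigr)^{1/2}\le2e^{-\beta\lambda/4}.
\]
Thus $\langle k_{nn'}^\alpha\rangle\le2e^{-\beta\lambda\max(1,|n-n'|)/4}$ in all three cases, whatever the initial pair. Raise Eq.~(\ref{eq:rec}) to the power $\alpha$, use $(x+y)^\alpha\le x^\alpha+y^\alpha$, and recall that the noise after any time $t$ is independent of the state at $t$. We obtain
\begin{equation}
\sup_n\langle u_n(t+T)^\alpha\rangle\le\tfrac12\sup_n\langle u_n(t)^\alpha\rangle .
\end{equation}
For $t\le T$ the right side is bounded, because $u_n\le e^{\nu\ell}S_n^{s+1}$ and $(s+1)\alpha\le1$. Since $S_n\ge1$, this proves (i), with $\omega=T^{-1}\ln2$.

For (ii), start a solution from zero at time $-t$ and observe it at time zero. By (i) and the uniform first moment bound, it converges in probability as $t\to\infty$, at each site and hence in $\|\cdot\|_0$, uniformly in $Q\in{\cal U}$. The law of the limit is admissible and translation invariant. It is stationary because the flow is continuous, and unique by (i). At fixed $t$ the law is continuous in $Q$, by the weak continuity of $W$, so the uniform limit is continuous too. At $Q_0$ it is the law of $P$, by uniqueness.

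For (iii), approximate the observable at site $j$ by starting at a fixed time $-t$ and switching off the noise beyond a fixed distance from $j$. The mean error can be made arbitrarily small, uniformly in $j$ and in large $L$. The approximating variables have a finite range of dependence, so the variance of their average tends to zero. The means in the periodic systems converge by (ii). This completes the proof of Theorem 1.

\section{Results and Discussion}

To prove Theorem 2 it suffices to show that, for small $\epsilon$, $P$ is concentrated near $\K$ and $\Lambda<0$. The statement about the window then follows from the continuity in Theorem 1(ii).

\subsection*{Cellular patterns}

In case (a), concentration follows from a comparison of escape and return probabilities, as in Freidlin-Wentzell theory \cite{fw}. Let ${\cal B}\subset E$ be the closed ball of radius $R_1$. By variation of constants, $P$ is a term of norm at most $R_1-1$ plus a Gaussian term of order $\sqrt\epsilon$. Hence ${\rm Prob}(P\in{\cal B})\to1$.

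Let $O\subset E$ be an arbitrarily small open neighborhood of $\K$ whose closure is carried into $O$ by the noiseless flow at all positive times. A union of Lyapunov ellipsoids will do. To be outside $O$ one time unit after being inside requires a fluctuation of $W$ of fixed size. This has probability at most $e^{-V/\epsilon}$ for some $V>0$ and all small $\epsilon$.

Let $x(t)$ be the noiseless orbit of a point of ${\cal B}$. The path $x(t)+ty$, $0\le t\le1$, is produced by a force $f$ of size $O(|y|)$. Since the basin of $\K$ is dense, we can choose $y$ so that this path ends in the basin and $\frac14\int f\cdot Q_0^{-1}f\,dt\le V/2$. The force is then switched off, and the orbit enters $O$ and stays there. The same force works for nearby starting points. By compactness, finitely many such forces carry all of ${\cal B}$ into a compact subset of $O$ at a common integer time $n$.

By the Cameron-Martin formula and Jensen's inequality, a thin tube of paths $W$ around $\int f\,dt$ has at least $e^{-V/2\epsilon}$ times the probability of the same tube around zero. The latter tends to one. In the stationary state, the probabilities of entering and of leaving $O$ between times $0$ and $n$ are equal. Therefore
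\[
\tfrac12e^{-V/2\epsilon}\,{\rm Prob}(P\in{\cal B}\setminus O)\le ne^{-V/\epsilon},
\]
and $P$ concentrates on $\K$.

For $X^s\in\K$, the Bloch matrices are stable and continuous on a compact Brillouin zone. So $e^{t\G'(X^s)}$ decays exponentially in $\ell^2$. By Eq.~(\ref{eq:l2}) there is a $\tau$ with $\|e^{\tau\G'(X^s)}\|\le1/2$ for all $X^s\in\K$. With probability tending to one, $P$ stays close to one such state throughout $[0,\tau]$, and $\ln\|\Phi(\tau)\|\le b\tau$ always. Thus $\limsup_{\epsilon\to0}\langle\ln\|\Phi(\tau)\|\rangle\le-\ln2$, and $\Lambda<0$ for small $\epsilon$.

\subsection*{The Eckhaus band}

In case (b), $P_j=B=re^{i\phi}$ has a stationary density proportional to $\exp[\epsilon^{-1}\int_0^rr'\sigma(r')\,dr']$. The probability of lying outside any fixed annulus around $r=r_q$ is exponentially small in $1/\epsilon$. The phase mode is neutral, so a negative $\Lambda$ must come from the noise itself.

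We first construct positive Hermitian matrices $H(\kappa)$, bounded together with their inverses, such that $H={\rm diag}(\frac12,1)+O(\kappa)$ and
\begin{equation}
\label{eq:H}
2\,{\rm Re}\;y^*H\left[\J(r,\kappa)-\sigma(r)\right]y\le-c_1\bigl(|y_1|^2+\kappa^2|y|^2\bigr)
\end{equation}
for some $c_1>0$ and all $r$ in a fixed narrow annulus.

For $|\kappa|\le\kappa_0$, with $\kappa_0$ small, Eq.~(\ref{eq:J0}) shows that $\J(r_q,\kappa)$ has distinct eigenvalues. It is diagonal in coordinates $z=[1+O(\kappa)]y$, and we set $y^*Hy=\frac12|z_1|^2+|z_2|^2$. At $r=r_q$, the left side of Eq.~(\ref{eq:H}) is then at most a negative constant times $|z_1|^2+\kappa^2|z_2|^2$. This quantity is comparable to $|y_1|^2+\kappa^2|y|^2$. By Eq.~(\ref{eq:J0}) and the parity of the entries,
\[
\J(r,\kappa)-\sigma(r)-\J(r_q,\kappa)=|r-r_q|\begin{pmatrix}O(1)&O(\kappa)\\O(\kappa)&O(\kappa^2)\end{pmatrix},
\]
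and the change to $z$ preserves these orders. The correction is therefore $O(|r-r_q|)(|z_1|^2+\kappa^2|z_2|^2)$, which is absorbed when the annulus is narrow. For $|\kappa|>\kappa_0$ we let $H$ solve $H\J+\J^*H=-1$ at $r=r_q$. Equation (\ref{eq:H}) then follows by compactness. No continuity of $H$ in $\kappa$ is needed.

Now let $w\in\ell^2$ solve the linearized equation, and let $y$ describe $e^{-i\phi}w$. The angle $\phi$ has no drift, and $(d\phi)^2=2\epsilon\,dt/r^2$. With $\Omega(y_1,y_2)=(y_2,-y_1)$, It\^o's formula gives
\[
dy=(\J-\epsilon/r^2)\,y\,dt+\Omega y\,d\phi .
\]
The noise thus adds to the drift of $y^*Hy$ the term
\[
\frac{2\epsilon}{r^2}\left[(\Omega y)^*H\Omega y-y^*Hy\right]=\frac{\epsilon}{r^2}\left[2|y_1|^2-|y|^2+O(\kappa)|y|^2\right].
\]
For small $\epsilon$ the first term on the right is absorbed by Eq.~(\ref{eq:H}). So is the last, up to $O(\epsilon^2)|y|^2$, since $C\epsilon|\kappa|\le c_1\kappa^2+O(\epsilon^2)$. The middle term remains. In the annulus, and uniformly in $\kappa$,
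\begin{equation}
\label{eq:drift}
\hbox{drift of }y^*Hy\le\left[2\sigma(r)-c_2\epsilon\right]y^*Hy,\qquad c_2>0 .
\end{equation}

Let $0\le\chi(r)\le1$ be smooth, compactly supported in $r>0$ and equal to one on a neighborhood of the annulus. Define
\[
\Psi=\ln\int_{-\pi}^{\pi}\left[\chi\,y^*Hy+(1-\chi)|y|^2\right]d\kappa-2\chi\ln r .
\]
This differs from $\ln\|w\|_2^2$ by a bounded amount. Because $\ln r$ is harmonic in the plane, its drift is exactly $\sigma(r)$, which cancels the first term in Eq.~(\ref{eq:drift}). The It\^o correction from the outer logarithm is nonpositive. So the drift of $\Psi$ is at most $-c_2\epsilon$ in the annulus. Elsewhere it is at most a constant independent of $\epsilon\le1$. The martingale part has bounded coefficients and is $o(t)$. The ergodic theorem then gives, almost surely,
\begin{equation}
\limsup_{t\to\infty}t^{-1}\ln\|w(t)\|_2^2\le-c_2\epsilon+Ce^{-c_3/\epsilon}<0
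\end{equation}
for small $\epsilon$, with $c_3>0$. Apply this to the two real unit perturbations at site zero. Since $\Phi$ commutes with translations, all its entries decay exponentially, and Eq.~(\ref{eq:l2}) gives $\Lambda<0$. This completes the proof of Theorem 2.

\subsection*{Discussion}

For the noises considered here, the question of CKG about the thermodynamic limit has a positive answer. The infinite system has one stationary state, and the lifetime of its memory does not grow with $L$. For Eq.~(\ref{eq:gl}) no hypothesis is left to check. At any $g$, the wavenumbers selected by arbitrarily weak noises of the family (\ref{eq:noise}) are dense in the band (\ref{eq:band}), right up to its edges. The deterministic equation is the same in all these cases. No rule built from that equation alone can therefore predict the selected wavenumber for all weak homogeneous noises.

Some caveats are needed. The correlation length is chosen after $\epsilon$, and we have no useful estimate of it or of the rate $\omega$, which relies on rare events. The proof uses the lattice and the cutoff at large fields. For Eq.~(\ref{eq:pf}) the result is conditional on hypothesis (a). That hypothesis concerns only the noiseless dynamics of one cell and its Bloch matrices, but we have not verified it for the parameters of CKG. Likewise, Eq.~(\ref{eq:wrong}) disproves their action principle in general without contradicting their simulations.

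Finally, the theorems do not reach the case $M=1$, and selection by spatially white noise in the infinite strip remains open. Some restriction on the noise is unavoidable at this level of generality. A ferromagnetic double well model in $D=2$ satisfies hypothesis (a), with $\K$ its two uniform minima, yet under weak white noise it has two ordered stationary states.

\end{document}
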